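\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,esint,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Boundary data of arbitrary negative order]{Elliptic and parabolic equations with boundary data of arbitrary negative order: sharp conditions on the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
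\keywords{Inhomogeneous Dirichlet problem, singular-degenerate coefficients, partially BMO coefficients, traces, weighted Sobolev spaces}
\subjclass[2020]{35K65; 35K67; 35J70; 35K20; 46E35}

\begin{abstract}
We consider the Dirichlet problem in a half space for divergence form elliptic and parabolic equations with coefficients $x_d^\alpha a_{ij}$, $\alpha<1$, in first-order $L_p$ Sobolev spaces with weight $x_d^\beta$. Bekmaganbetov and Dong solved it for $p-1\le\beta<2p-1$ and $a_{ij}=a_{ij}(x_d)$, and asked which coefficients depending on all variables can be allowed. We prove well-posedness in the full range $\beta>\max(\alpha,0)p-1$, which covers Besov boundary data of every order $-\sigma\le0$. The coefficients are partially BMO. At the boundary, the last row has tangential smoothness $\sigma$ in a Dini sense, and for $\sigma\ge1$ the other rows have smoothness $\sigma-1$. Counterexamples show that both conditions are sharp. Solutions attain their boundary values in the norm of the trace space, also at the endpoint $\beta=p-1$.
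\end{abstract}
\maketitle

\section{Introduction}

A solution of an elliptic or parabolic equation whose boundary value is only a distribution is usually unbounded near the boundary. It can still be measured in a Sobolev space, provided that the weight vanishes fast enough there. For equations containing a factor $x_d^\alpha$, such as the extension problems for fractional operators, Bekmaganbetov and Dong \cite{BD} developed such a theory for data of order in $(-1,0]$ and coefficients depending only on $x_d$. In the last remark of that paper they ask under what conditions the coefficients may also depend on the other variables.

This paper answers the question, for boundary data of every negative order. We begin with a special case for elliptic equations. Let $d\ge2$ and $\R^d_+=\{(x',x_d):x'\in\R^{d-1},\ x_d>0\}$. Repeated indices are summed from $1$ to $d$.

\begin{thm}\label{thm:intro}
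Let $\alpha<1$, $p\in(1,\infty)$, $\beta\in[p-1,\infty)$, and $\sigma=\frac{\beta+1}{p}-1$. Let $(a_{ij}(x))$ be bounded, measurable, uniformly elliptic, and uniformly continuous in $x'$, uniformly with respect to $x_d$. Assume that for some $\tau>\sigma$ the functions $a_{dj}(\cdot,x_d)$ are bounded in $C^\tau(\R^{d-1})$. If $\sigma\ge1$, assume also that the other $a_{ij}(\cdot,x_d)$ are bounded in $C^{\tau-1}(\R^{d-1})$. Consider
\begin{equation}\label{eq:intro}
-D_i(x_d^\alpha a_{ij}D_ju)+\lambda x_d^\alpha u=-D_i(x_d^\alpha F_i)+x_d^\alpha f\quad\text{in }\R^d_+,
\end{equation}
where $F,f\in L_p(\R^d_+,x_d^\beta dx)$ and $\lambda$ is sufficiently large. In {\rm(i)} and {\rm(ii)}, suppose that either $F=0$ and $f=0$, or $\beta<2p-1$ and $F_d=0$.
\begin{itemize}
\item[(i)] For each $U\in B^{-\sigma}_{p,p}(\R^{d-1})$, exactly one solution $u\in W^1_p(\R^d_+,x_d^\beta dx)$ has boundary value $U$.
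\item[(ii)] For every solution in this space, $u(\cdot,x_d)$ converges in the norm of $B^{-\sigma}_{p,p}(\R^{d-1})$ as $x_d\to0$.
\item[(iii)] For arbitrary $F$ and $f$, equation \eqref{eq:intro} has a solution in this space. The H\"older conditions are not needed for this.
\end{itemize}
\end{thm}

The general results concern the parabolic problem
\begin{align}
x_d^\alpha\bigl(a_0(x_d)u_t+\lambda c(x_d)u\bigr)-D_i\bigl(x_d^\alpha(a_{ij}(t,x)D_ju-F_i)\bigr)&=x_d^\alpha f&&\text{in }\R\times\R^d_+,\label{eq:main}\\
u&=U&&\text{on }\{x_d=0\},\label{eq:bc}
\end{align}
and the elliptic problem obtained by deleting the variable $t$. The coefficients are real and measurable, and for some $\kappa\in(0,1]$ they always satisfy
\begin{equation}\label{eq:ell}
a_{ij}\xi_i\xi_j\ge\kappa|\xi|^2\quad(\xi\in\R^d),\qquad |a_{ij}|\le\kappa^{-1},\qquad\kappa\le a_0,c\le\kappa^{-1}.
\end{equation}

Theorem \ref{thm:solv} gives well-posedness for all $\beta>\alpha^+p-1$, where $\alpha^+=\max(\alpha,0)$. This range cannot be enlarged (Remark \ref{rem:range}). The continuity in Theorem \ref{thm:intro} is relaxed to small mean oscillation in $(t,x')$, and the H\"older conditions to Dini-type conditions at the boundary, which are sharp by Theorem \ref{thm:sharp}. In the range $\beta<2p-1$ of \cite{BD}, only the last row needs more than small mean oscillation. Theorems 2.2 and 2.5 of \cite{BD} are the case $a_{ij}=a_{ij}(x_d)$, $p-1\le\beta<2p-1$, $F_d=0$.

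Several conclusions improve on \cite{BD} already for $a_{ij}=a_{ij}(x_d)$ and $\beta<2p-1$. Theorem \ref{thm:trace} gives convergence to the boundary value in the norm of the trace space in all cases. For parabolic equations, \cite{BD} obtains this when $\beta>p-1$ and $a_0',a_{dd}'$ are bounded and uniformly continuous. For elliptic equations with $\beta=p-1$, it requires $\alpha\le\frac{p-1}{2p-1}$. Theorem \ref{thm:exist} extends the existence results for arbitrary $F_d$ to $\beta=p-1$ for all $\alpha<1$. For $p-1<\beta<2p-1$, it also replaces the condition $F_d=0$ by a necessary and sufficient one.

We mention other related work. The theory with zero Dirichlet or conormal data and partially BMO coefficients is due to Dong and Phan \cite{DP1,DP2,DP3}, and \cite{DP1} is the main input of our proofs. For $\alpha=0$ and constant or smooth coefficients, boundary data of negative order are classical \cite{LM}; weighted results for rough data are in \cite{LV,Hu,HL,DR}. Elliptic equations with rough coefficients and Besov data of order between $0$ and $1$ are studied in \cite{MMS,BM,BMP}. The case $\alpha=0$, $p=2$, $\beta=1$ is the $L_2$ Dirichlet problem. There our condition on the last row is a square Dini condition, as in Fabes, Jerison, and Kenig \cite{FJK}. The Carleson measure theory of that problem, for instance \cite{FKP,DiP}, covers coefficients that we do not, and the special role of the last row appears in \cite{DiP}.

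The proof separates the two hypotheses on the coefficients. Let $\Delta_k$ be the Littlewood--Paley projections in the tangential variables. We first replace the trace by
\[
T_Mu=\sum_{k\ge0}\Delta_ku(\cdot,2^{-k-M}),
\]
which reads each frequency at a fixed small fraction of its wavelength from the boundary. When $T_Mu$ is prescribed, each frequency interacts with essentially finitely many scales. Small mean oscillation then suffices for well-posedness, for every $\beta$ and every right-hand side, and the constant in front of $T_Mu$ in the estimate is independent of $M$. The Dini conditions are used afterwards, to show that the trace exists and is close to $T_Mu$ for large $M$.

Several tools are borrowed. Traces are obtained from an ordinary differential equation in $x_d$ in \cite{BD} as well, there by duality. Treating the flux $a_{dj}D_ju$ as an unknown is familiar from laminates \cite{CKV}. Commutator estimates for VMO coefficients go back to \cite{CFL}, and Lemma \ref{lem:comm} uses Bony's decomposition of products \cite{Bo}. Our counterexamples use Riesz products, in the spirit of the constructions of singular elliptic measures in \cite{CFK,MM,FKP}.

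Section \ref{sec:main} states the results, and Section \ref{sec:aux} collects tools. The problem with $T_Mu$ prescribed is solved in Section \ref{sec:approx}. The positive results are proved in Section \ref{sec:proofs}, and the counterexamples are given in Section \ref{sec:sharp}.

\section{Function spaces and main results}\label{sec:main}

\subsection{Notation, function spaces and coefficients}
All statements and proofs are written for parabolic equations. They apply to elliptic equations after deleting $t$. We fix $\alpha<1$ and $p\in(1,\infty)$, and put $p'=p/(p-1)$. Constants $N$ depend only on $d,\alpha,p,\beta,\kappa$, and further dependence is shown by subscripts.

Write $y=x_d$, $z=(t,x')$, and $D'=D_{x'}$. For $g=g(z,y)$, let $|g|_p=|g(y)|_p$ be the $L_p$ norm in $z$. Set
\[
\|g\|_\beta=\Bigl(\int_0^\infty|g(y)|_p^p\,y^\beta\,dy\Bigr)^{1/p},\qquad\sigma=\frac{\beta+1}{p}-1,
\]
$L_\beta=\{g:\|g\|_\beta<\infty\}$, and $W_\beta=\{u:u,Du\in L_\beta\}$. For a function of $y$ alone, $|g|_p$ means $|g|$. Equation \eqref{eq:main} is understood in the sense of distributions. Condition \eqref{eq:bc} means that $u(y)\to U$ in the sense of distributions as $y\to0$, and we then write $u(0)=U$.

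Fix a real, even, smooth function $\varphi(\xi_0,\xi')$ which equals $1$ for $|\xi_0|^{1/2}+|\xi'|\le1$ and $0$ for $|\xi_0|^{1/2}+|\xi'|\ge2$. For $k\in\mathbb Z$, let $S_k$ be the Fourier multiplier in $z$ with symbol $\varphi(4^{-k}\xi_0,2^{-k}\xi')$. Given $\lambda>0$, let $n$ be the integer with $2^n\le\sqrt\lambda<2^{n+1}$. We write $B^\tau$ for the Besov space $B^{\tau/2,\tau}_{p,p}(\R^d)$, or $B^\tau_{p,p}(\R^{d-1})$ in the elliptic case, with the norm
\[
\|U\|_{B^\tau}^p=2^{n\tau p}|S_nU|_p^p+\sum_{k>n}2^{k\tau p}|(S_k-S_{k-1})U|_p^p.
\]
For $m\in\{0,1\}$ define
\[
[g]_m^p=\sum_{k\ge n}\Bigl(2^{-k\sigma}\int_0^{2^{-k}}(2^ky)^m|S_kg(y)|_p\,dy\Bigr)^p.
\]
Neither the space $B^\tau$ nor the finiteness of $[g]_m$ for $g\in L_\beta$ depends on $\lambda$. We abbreviate
\begin{gather*}
\cE=\|Du\|_\beta+\sqrt\lambda\|u\|_\beta,\qquad\cF=\|F\|_\beta+\lambda^{-1/2}\|f\|_\beta,\\
\cN=[F_d]_0+\sum_{i<d}[F_i]_1+[yf]_0.
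\end{gather*}
By \eqref{eq:auto} below, $[g]_m\le N\|g\|_\beta$ when $m>\sigma$. Hence
\begin{equation}\label{eq:Nauto}
\cN\le N\cF\quad\text{if }\beta<p-1,\qquad\cN\le[F_d]_0+N\cF\quad\text{if }\beta<2p-1.
\end{equation}

A cube of side $r$ is a translate of $(0,r^2)\times(0,r)^{d-1}$. The first hypothesis is the usual partially BMO condition.

\begin{asm}[$\gamma,R$]\label{asm:bmo}
For every $r\le R$, every cube $Q$ of side $r$, every interval $I\subset(0,\infty)$ of length $r$, and all $i,j$,
\[
\fint_I\fint_Q\fint_Q|a_{ij}(z,y)-a_{ij}(\bar z,y)|\,dz\,d\bar z\,dy\le\gamma.
\]
\end{asm}

For bounded $b=b(z,y)$ and $k\in\mathbb Z$, put
\[
\omega_k(b)=\esssup_{0<y<2^{-k}}\|b(\cdot,y)-S_kb(\cdot,y)\|_{L_\infty}.
\]
For $\rho<0$, let $\cA_\rho$ be the class of all bounded functions. For $\rho\ge0$, we say that $b\in\cA_\rho$ if
\begin{equation}\label{eq:class}
\begin{cases}
\sum_{k\ge0}\bigl(2^{k\rho}\omega_k(b)\bigr)^{p'}<\infty,&\text{when $\rho>0$, or $\rho=0$ and $p\ge2$},\\[2pt]
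\lim_{k\to\infty}k^{1/2}\omega_k(b)=0,&\text{when $\rho=0$ and $p<2$}.
\end{cases}
\end{equation}
For example, suppose that $b=b^\flat+O(y^\tau)$, where $\tau>\rho$ and the functions $b^\flat(\cdot,y)$ are bounded in $C^{\tau/2,\tau}$. Then $\omega_k(b)=O(2^{-k\tau})$, so $b\in\cA_\rho$. If $b$ depends only on $y$, then $\omega_k(b)=0$.

\begin{asm}\label{asm:dini}
For all $j$, we have $a_{dj}\in\cA_\sigma$, and $a_{ij}\in\cA_{\sigma-1}$ for $i<d$.
\end{asm}

\subsection{Main results: solvability and traces}
In the next three theorems, $\gamma>0$ and $N$ are constants depending only on $d,\alpha,p,\beta,\kappa$. The constant $\lambda_0\ge0$ depends also on $R$ if Assumption \ref{asm:bmo} is made. If Assumption \ref{asm:dini} is made, it depends also on majorants of the sequences $\omega_k(a_{ij})$ satisfying \eqref{eq:class}. \emph{If $a_{ij}=a_{ij}(x_d)$, both assumptions hold and $\lambda_0=0$.}

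\begin{thm}\label{thm:solv}
Let $\beta>\alpha^+p-1$. There are $\gamma,N,\lambda_0$ such that the following holds under Assumptions \ref{asm:bmo} $(\gamma,R)$ and \ref{asm:dini}. For $\lambda>\lambda_0$, $U\in B^{-\sigma}$, and $F,f\in L_\beta$ with $\cN<\infty$, problem \eqref{eq:main}--\eqref{eq:bc} has a unique solution $u\in W_\beta$, and
\begin{equation}\label{eq:est}
\cE\le N\bigl(\|U\|_{B^{-\sigma}}+\cF+\cN\bigr).
\end{equation}
\end{thm}

\begin{thm}\label{thm:trace}
Let $\beta\ge p-1$. There are $N,\lambda_0$ such that the following holds under Assumption \ref{asm:dini}. If $\lambda>\lambda_0$, $F,f\in L_\beta$, $\cN<\infty$, and $u\in W_\beta$ solves \eqref{eq:main}, then $u\in C([0,\infty);B^{-\sigma})$ and
\[
\sup_{y\ge0}\|u(y)\|_{B^{-\sigma}}\le N(\cE+\cF+\cN).
\]
\end{thm}

Together, these theorems show that the trace is an isomorphism from the solutions of the homogeneous equation in $W_\beta$ onto $B^{-\sigma}$. Theorem \ref{thm:trace} applies to the spaces in \cite[Theorems 2.3 and 2.6]{BD}, where only the last row is given. Indeed, one can set $a_{ij}=\delta_{ij}$ and $a_{id}=-a_{di}$ for $i,j<d$, put the added terms into $F_1,\dots,F_{d-1},f$, and use \eqref{eq:Nauto}.

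\begin{thm}\label{thm:exist}
Let $\beta\ge p-1$. There are $\gamma,N,\lambda_0$ such that the following holds under Assumption \ref{asm:bmo} $(\gamma,R)$, for $\lambda>\lambda_0$ and arbitrary $F,f\in L_\beta$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:main} has a solution $u\in W_\beta$ with $\cE\le N\cF$.
\item[(ii)] Suppose also that $p-1<\beta<2p-1$ and Assumption \ref{asm:dini} holds. Let $U\in B^{-\sigma}$. Then \eqref{eq:main}--\eqref{eq:bc} is solvable in $W_\beta$ if and only if $\int_h^1F_d/a_{dd}\,dy$ converges in the sense of distributions to an element of $B^{-\sigma}$ as $h\to0$.
\end{itemize}
\end{thm}

\subsection{Main results: optimality}

\begin{thm}\label{thm:sharp}
Let $m\in\{0,1\}$, $\rho=\sigma-m\ge0$, and $\varepsilon_0,\delta_0\in(0,1)$. Let $\theta_k>0$ satisfy $\delta_0\theta_k\le\theta_{k+1}\le\theta_k\le1$ for $k\ge0$. Suppose that
\[
\sum_{k\ge0}(2^{k\rho}\theta_k)^{p'}=\infty,\qquad\text{or that}\qquad\rho=0,\quad p<2,\quad k^{1/2}\theta_k\to\infty.
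\]
Then there is a function $b$, vanishing for $y\ge1$ and satisfying $|b|\le\varepsilon_0\theta_k$ for $y<2^{-k}$, with the following property. Let $a_0=c=1$, and obtain $(a_{ij})$ from the identity matrix by adding $b$ to the entry $(d,1)$ if $m=0$, or to the entry $(1,1)$ if $m=1$. Then the conclusion of Theorem \ref{thm:solv} with $F=0$, $f=0$ fails for every positive integer $\lambda$ and every constant $N$.
\end{thm}

Here $\omega_k(b)\le N\varepsilon_0\theta_k$. Thus, among such majorants, the first condition in \eqref{eq:class} is both necessary and sufficient, for the last row and for the other rows. In particular, the H\"older exponent $\rho$ itself is not enough. In the second case of \eqref{eq:class} the rate $k^{-1/2}$ is optimal, although we do not determine the critical size of $k^{1/2}\omega_k$.

\section{Auxiliary tools}\label{sec:aux}

\subsection{Scaling}\label{sec:scaling}
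The substitution $u(t,x)\mapsto u(4^{-n}t,2^{-n}x)$, with the corresponding change of coefficients and data, replaces $\lambda$ by $4^{-n}\lambda$, $R$ by $2^nR$, and $\omega_k$ by $\omega_{k+n}$. It multiplies $\cE$, $\cF$, $\cN$, and $\|U\|_{B^{-\sigma}}$ by a common factor. In Sections \ref{sec:aux}--\ref{sec:proofs} we therefore assume that
\[
1\le\lambda<4,\qquad n=0.
\]
By taking $\lambda_0$ large, we may also assume that $R=1/\gamma$ whenever Assumption \ref{asm:bmo} is in force. If $a_{ij}=a_{ij}(y)$, this requires no restriction on the original $\lambda>0$.

\subsection{Besov spaces and Hardy's inequalities}
Put $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$ for $k\ge1$. These operators and the $S_k$ are uniformly bounded on every $L_q$. Moreover, $S_kS_{k+1}=S_k$, and $\Delta_k\Delta_l=0$ for $|k-l|\ge2$. We use Bernstein's inequalities
\begin{gather*}
2^{-k}|D'g|_q+4^{-k}|g_t|_q\le N|g|_q\qquad\text{if }g=S_{k+2}g,\quad1\le q\le\infty,\\
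|\Delta_kg|_p\le N\bigl(2^{-k}|D'\Delta_kg|_p+4^{-k}|\partial_t\Delta_kg|_p\bigr)\qquad\text{if }k\ge1,
\end{gather*}
and the standard facts
\begin{gather}
\Bigl\|\sum_k\Delta_kg_k\Bigr\|_{B^\tau}\le N_\tau\bigl\|(2^{k\tau}|\Delta_kg_k|_p)_k\bigr\|_{\ell_p},\label{eq:synth}\\
\bigl\|(|\Delta_kg|_p)_k\bigr\|_{\ell_{\max(p,2)}}\le N|g|_p.\label{eq:LP}
\end{gather}
Also, Schwartz functions are dense in $B^\tau$, the dual of $B^\tau$ is $B^{-\tau/2,-\tau}_{p',p'}$, and $[B^\tau,B^{-\tau}]_{1/2}=B^0$. See \cite[Chapter 5]{Tr} and \cite[Section 3.2]{BD}.

Let $I_l=(2^{-l-1},2^{-l}]$ and $I_l^*=I_{l-1}\cup I_l\cup I_{l+1}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
2^{-l\sigma}\int_{I_l}|g|_p\,dy\le N\|\one_{I_l}g\|_\beta.
\end{equation}
For a sequence $(g_k)_{k\ge0}$, a real $m\ge0$, and an integer $M\ge0$, write
\[
\langle g_k\rangle_{m,M}=\Bigl\|\Bigl(2^{-k\sigma}\int_0^{2^{-k-M}}(2^ky)^m|g_k|_p\,dy\Bigr)_{k\ge0}\Bigr\|_{\ell_p},\qquad\langle g_k\rangle_m=\langle g_k\rangle_{m,0}.
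\]
Thus $[g]_m=\langle S_kg\rangle_m$ and $\langle\Delta_kg\rangle_{m,M}\le N\langle S_kg\rangle_{m,M}$. Young's inequality for sequences gives
\begin{align}
\langle g\rangle_{m,M}&\le N_m2^{-M(m-\sigma)}\|g\|_\beta&&\text{if }m>\sigma,\label{eq:auto}\\
[g]_0&\le N\langle\Delta_kg\rangle_0&&\text{if }\sigma>0.\label{eq:SD}
\end{align}
In \eqref{eq:auto} the sequence is constant; one splits the integral over the $I_l$ and uses \eqref{eq:holder}. For \eqref{eq:SD} one uses $S_k=\sum_{j\le k}\Delta_j$.

If $\sigma<0$, every $u\in W_\beta$ has a trace in $L_p$, and
\begin{equation}\label{eq:easytrace}
|u(y)-u(0)|_p\le\int_0^y|u_y|_p\le Ny^{-\sigma}\|u_y\|_\beta.
\end{equation}
Hardy's inequality $\|u/y\|_\beta\le N\|u_y\|_\beta$ holds for $u\in W_\beta$ if $\sigma>0$, or if $\sigma<0$ and $u(0)=0$.

We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

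\subsection{Boundary data of positive order}
We quote two results on equations. The first is \cite[Theorems 2.5 and 2.8]{DP1}, rescaled; see \cite[Remark 6.4]{BD} for the factors $a_0$ and $c$. Mean oscillations in \cite{DP1} are taken with respect to a power weight. This weight is in $A_\infty$ and the $a_{ij}$ are bounded, so those oscillations are small when $\gamma$ is small.

\begin{prop}[Dong--Phan]\label{prop:DP}
Let $\alpha^+p-1<\beta<p-1$, and let Assumption \ref{asm:bmo} $(\gamma,1/\gamma)$ hold with $\gamma$ small in terms of $d,\alpha,p,\beta,\kappa$. For every $\lambda\ge1$ and $F,f\in L_\beta$, equation \eqref{eq:main} has a unique solution $u\in W_\beta$ with $u(0)=0$, and $\cE\le N\cF$.
\end{prop}

The second is the interior estimate for partially BMO coefficients; see \cite[Lemma 3.4]{DX}.

\begin{prop}\label{prop:DX}
Let $C\Subset C^*$ be bounded cylinders and $1<p<q<\infty$. Suppose that $u,Du\in L_p(C^*)$ and $u_t-D_i(a_{ij}D_ju)+c_1u=0$ in $C^*$, where the $a_{ij}$ satisfy \eqref{eq:ell} and $|c_1|\le\Lambda$. If the oscillations in Assumption \ref{asm:bmo} are small enough on subcylinders of $C^*$, then $\|Du\|_{L_q(C)}\le N'\|u\|_{L_p(C^*)}$. The smallness and $N'$ depend only on $d,p,q,\kappa,\Lambda,C,C^*$.
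\end{prop}

In Proposition \ref{prop:DP} one may add to $f$ a term $g/y$ with $g\in L_\beta$, at the cost of $N\|g\|_\beta$ in the estimate. Indeed,
\begin{equation}\label{eq:gy}
y^{\alpha-1}g=-D_d(y^\alpha\tilde g),\qquad\tilde g(y)=\int_1^\infty\tau^{\alpha-1}g(\tau y)\,d\tau,
\end{equation}
and $\|\tilde g\|_\beta\le N\|g\|_\beta$ by Minkowski's inequality, since $\alpha<(\beta+1)/p$.

\begin{prop}\label{prop:pos}
Theorem \ref{thm:solv} holds for $\alpha^+p-1<\beta<p-1$.
\end{prop}

\begin{proof}
Let $w=\sum_{k\ge0}\chi(2^ky)\Delta_kU$. Since $\sum_k|\Delta_kU|_p<\infty$, we have $w(0)=U$. By Bernstein's inequality,
\[
\bigl\|\one_{I_l}(|w|+|Dw|+y|w_t|)\bigr\|_\beta\le N\sum_{0\le k\le l+1}2^{(k-l)(1+\sigma)}2^{-k\sigma}|\Delta_kU|_p.
\]
As $1+\sigma>0$, the $L_\beta$ norms of $w$, $Dw$, and $yw_t$ are at most $N\|U\|_{B^{-\sigma}}$. Apply Proposition \ref{prop:DP} to $u-w$, using \eqref{eq:gy} with $g=-ya_0w_t$.
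\end{proof}

From now on we fix
\[
s=\frac{1-\alpha^+}{2},\qquad\beta_0=(1-s)p-1\in(\alpha^+p-1,p-1).
\]
The boundary space corresponding to $\beta_0$ is $B^s$.

\subsection{Estimates at a fixed frequency}
This subsection uses only \eqref{eq:ell}. Let $u\in W_\beta$ solve \eqref{eq:main} with $F,f\in L_\beta$. Fix $k\ge0$ and $\Pi\in\{S_k,\Delta_k\}$. Write $[\Pi,b]g=\Pi(bg)-b\Pi g$, and set
\begin{gather*}
r=2^{-k},\qquad v=\Pi u,\qquad G_i=a_{ij}D_ju-F_i,\qquad H_i=\Pi F_i-[\Pi,a_{ij}]D_ju,\\
e(y)=|Du|_p+|u|_p+|F|_p+|f|_p,\qquad X(y)=|\Pi G_d|_p+|D'v|_p+r|v_t|_p+|v|_p.
\end{gather*}
Then $\Pi G_i=a_{ij}D_jv-H_i$, so $v$ solves \eqref{eq:main} with data $H,\Pi f$. Since $a_{dd}\ge\kappa$,
\begin{equation}\label{eq:Dv}
|Dv|_p\le N(X+|H_d|_p).
\end{equation}

\begin{lem}\label{lem:ode}
If $I\subset[r/2,\infty)$ is an interval of length $r/2$, then
\begin{equation}\label{eq:poinc}
\sup_IX\le N\fint_Ie,\qquad\sup_I|\Delta_ku|_p\le N\int_Ie.
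\end{equation}
For $0<y\le r$,
\begin{equation}\label{eq:X}
X(y)\le N\Bigl(\frac ry\Bigr)^{\alpha^+}\fint_{I_k}e+N\int_y^r\Bigl(\frac\eta y\Bigr)^{\alpha^+}\bigl(r^{-1}|H|_p+|\Pi f|_p\bigr)\,d\eta.
\end{equation}
For $M\ge0$, $0\le h<2^{-M}r$, and $0<\delta\le1-\alpha^+$,
\begin{equation}\label{eq:Xint}
\int_h^{2^{-M}r}X\le N2^{-\delta M}\int_{I_k}e+N\int_h^r\min\Bigl\{1,\frac{2^{-M}r}{\eta}\Bigr\}^{\delta}\Bigl(\frac\eta r|H|_p+\eta|\Pi f|_p\Bigr)d\eta.
\end{equation}
\end{lem}

\begin{proof}
The equation for $v$ reads
\begin{equation}\label{eq:ode}
y^{-\alpha}(y^\alpha\Pi G_d)_y=a_0v_t+\lambda cv-\Pi f-\sum_{i<d}D_i\Pi G_i.
\end{equation}
By this and Bernstein's inequality, $\Pi G_d$, $D'v$, $v_t$, and $v$ are locally absolutely continuous $L_p$-valued functions of $y$. The $y$-derivatives of $D'v$, $rv_t$, and $v$ have norm at most $Nr^{-1}|v_y|_p$. These three functions therefore oscillate on $I$ by at most $N\fint_Ie$. This gives the required bound for $|D'v|_p+|v|_p$.

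Take $0\le\zeta\in C_0^\infty(I)$ with $\int\zeta=1$ and $\zeta+r|\zeta'|\le N/r$. Multiplying \eqref{eq:ode} by $\zeta$ and integrating by parts, we get $r|\int\zeta a_0v_t\,dy|_p\le N\fint_Ie$. As $\int\zeta a_0\ge\kappa$, it follows that $r|v_t|_p\le N\fint_Ie$ on $I$. Now \eqref{eq:ode} shows that $\Pi G_d$ also oscillates on $I$ by at most $N\fint_Ie$. This proves the first bound in \eqref{eq:poinc}. The second follows because $|\Delta_ku|_p\le NrX$ when $\Pi=\Delta_k$.

By \eqref{eq:Dv}, the right-hand side of \eqref{eq:ode} and the three $y$-derivatives above have norm at most $N(r^{-1}X+g)$, where $g=r^{-1}|H|_p+|\Pi f|_p$. Since $\max\{1,(\eta/y)^\alpha\}=(\eta/y)^{\alpha^+}$ for $\eta\ge y$, integration from $y$ to $r$ gives
\[
y^{\alpha^+}X(y)\le r^{\alpha^+}X(r)+N\int_y^r\eta^{\alpha^+}(r^{-1}X+g)\,d\eta.
\]
Gronwall's inequality and \eqref{eq:poinc} yield \eqref{eq:X}. Finally, \eqref{eq:Xint} follows from \eqref{eq:X} and Fubini's theorem, because $\alpha^+<1$.
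\end{proof}

\section{Interior estimates, an approximate boundary condition}\label{sec:approx}

In this section, Assumption \ref{asm:bmo} $(\gamma,1/\gamma)$ holds with $\gamma$ so small that Proposition \ref{prop:DP} applies with $\beta_0$. Assumption \ref{asm:dini} is not used. By $o(1)$ we denote a number, independent of the solution and the data, which tends to zero as $\gamma\to0$ with the other parameters fixed.

\subsection{Interior estimates}

\begin{lem}\label{lem:int}
Let $\beta>p-1$, $\beta'\le\beta$, and $F,f\in L_\beta$. If $u\in W_{\beta'}$ solves \eqref{eq:main}, then $u\in W_\beta$ and $\cE\le N(\cF+\|u/y\|_\beta)$.
\end{lem}

\begin{proof}
Let $l\in\mathbb Z$ and $\Lambda\ge1$. Take a cut-off $\zeta(y)$ supported in $I_l^*$, equal to $1$ on $I_l$, with $|\zeta'|\le N2^l$. Then $\zeta u$ solves \eqref{eq:main} with $\lambda+\Lambda^24^l$ in place of $\lambda$ and with data
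\[
\zeta F_i+a_{id}\zeta'u,\qquad\zeta f-\zeta'G_d+\Lambda^24^lc\,\zeta u.
\]
The weight $y^{\beta_0}$ is comparable to a constant on $I_l^*$. Hence Proposition \ref{prop:DP} gives, in unweighted norms,
\[
\bigl\|\one_{I_l}(|Du|+|u|)\bigr\|_0\le N\bigl\|\one_{I_l^*}(|F|+|f|+\Lambda|u|/y+\Lambda^{-1}|Du|)\bigr\|_0.
\]
Let $w(y)=y^{\beta'}\min(y,A)^{\beta-\beta'}$, where $A\ge1$. Then $w\le y^\beta$ and $u,Du\in L_p(w)$. Multiply the $p$-th power of the last estimate by $w(2^{-l})$, sum in $l$, and choose $\Lambda$ large. We obtain
\[
\||Du|+|u|\|_{L_p(w)}\le N_1\bigl(\cF+\|u/y\|_{L_p(w)}\bigr),
\]
where $N_1=N_{\beta'}$ does not depend on $A$. The part of the last norm with $y>2N_1$ can be absorbed. The remaining part is at most $\|\one_{y<2N_1}u/y\|_\beta$, which is finite by Hardy's inequality for $\chi(y/2N_1)u$. Letting $A\to\infty$ shows that $u\in W_\beta$. The estimate follows on taking $\beta'=\beta$.
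\end{proof}

\begin{lem}\label{lem:vmo}
Let $\beta>p-1$, $F,f\in L_\beta$, and let $u\in W_\beta$ solve \eqref{eq:main}. Let $\Pi_k=S_k$ or $\Pi_k=\Delta_k$. For each integer $L\ge1$, each $i$, and $\gamma$ small depending on $L$,
\[
\Bigl(\sum_{k\ge0}\bigl\|\one_{2^{-L}<2^ky\le2^L}[\Pi_k,a_{ij}]D_ju\bigr\|_\beta^p\Bigr)^{1/p}\le N_L\cF+o(1)\cE.
\]
\end{lem}

\begin{proof}
By Hardy's inequality, it suffices to show for $|l-k|\le L$ that
\begin{equation}\label{eq:vmo}
\|\one_{I_l}[\Pi_k,a_{ij}]D_ju\|_0\le N_L\|\one_{I_l^*}(|F|+|f|)\|_0+o(1)\|\one_{I_l^*}u/y\|_0.
\end{equation}
Let $r=2^{-l}\le2^L$. Tile the strip $\{y\in I_l\}$ with cylinders $C=Q\times I_l$, where $Q$ has side $r$. Let $C^*=Q^*\times I_l^*$, where $Q^*$ is the concentric cube of side $2r$.

For each $C$, let $u_C\in W_{\beta_0}$ be the solution with zero trace and data $\one_{C^*}F,\one_{C^*}f$. By Proposition \ref{prop:DP} and Hardy's inequality,
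\[
\||Du_C|+|u_C|/y\|_{L_p(C^*)}\le N\||F|+|f|\|_{L_p(C^*)}.
\]
The function $u-u_C$ solves the homogeneous equation in $C^*$. Rescale $C^*$ to unit size and use $\int a_0y^\alpha dy$ as the normal variable. This bi-Lipschitz change makes the coefficient of $u_t$ equal to $1$ and multiplies the $a_{ij}$ by bounded functions of $y$. Proposition \ref{prop:DX} then gives
\[
|C|^{1/(2p)}\|D(u-u_C)\|_{L_{2p}(C)}\le N_L\||u|/y+|F|+|f|\|_{L_p(C^*)}=:N_Lq_C.
\]
On the strip, write $Du=g'+g''$, where $g'=Du_C$ on each $C$. The commutator is bounded on $L_p$, so $g'$ contributes at most the first term on the right of \eqref{eq:vmo}.

Let $\psi_k$ be the convolution kernel of $\Pi_k$. The commutator has kernel $\psi_k(z-\bar z)(a_{ij}(\bar z,y)-a_{ij}(z,y))$. Cut it at parabolic distance $Ar$ from the diagonal. The $L_p$ operator norm of the far part tends to $0$ as $A\to\infty$, uniformly for $|l-k|\le L$, and $\|g''\|_{L_p(C)}\le N_Lq_C$. At $(z,y)\in C$, the near part applied to $g''$ is at most
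\[
N_L\sum_{Q'}\fint_{Q'}|a_{ij}(z,y)-a_{ij}(\bar z,y)|\,|g_j''(\bar z,y)|\,d\bar z,
\]
where the sum is over at most $N_A$ cubes within distance $Ar$ of $Q$. Suppose that $NAr\le1/\gamma$. By H\"older's inequality, the boundedness of $a_{ij}$, and Assumption \ref{asm:bmo} at scale $NAr$, the $L_p(C)$ norm of this sum is at most $N_{L,A}\gamma^{1/(2p)}\sum_{Q'}q_{Q'\times I_l}$. Sum over $C$, and choose first $A$ large and then $\gamma$ small. This proves \eqref{eq:vmo}.
\end{proof}

\subsection{The approximate boundary condition}
For a solution $u\in W_\beta$ with $F,f\in L_\beta$ and an integer $M\ge1$, set
\[
T_Mu=\sum_{k\ge0}\Delta_ku(2^{-k-M}).
\]
By \eqref{eq:poinc}, $|\Delta_ku(2^{-k-M})|_p\le N\int_{2^{-k-M}}^{2^{-k}}e$. Thus \eqref{eq:synth} and \eqref{eq:holder} give
\begin{equation}\label{eq:Tbdd}
\|T_Mu\|_{B^{-\sigma}}\le N_M(\cE+\cF).
\end{equation}

\begin{prop}\label{prop:approx}
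Let $\beta\ge p-1$. There are $M_0$ and $N_0$, depending only on $d,\alpha,p,\beta,\kappa$, with the following property. Let $M\ge M_0$, and let $\gamma$ be small depending on the same parameters and $M$. For all $F,f\in L_\beta$ and $V\in B^{-\sigma}$, equation \eqref{eq:main} has a unique solution $u\in W_\beta$ with $T_Mu=V$, and
\begin{equation}\label{eq:approx}
\cE\le N_0\|V\|_{B^{-\sigma}}+N_M\cF.
\end{equation}
\end{prop}

\begin{proof}
In Steps 1--3 we assume that $\sigma>0$ and prove \eqref{eq:approx} for a given solution $u\in W_\beta$, with $V=T_Mu$. By Lemma \ref{lem:int}, it is enough to estimate $\|u/y\|_\beta$. Let $1\le K<M<L$ be integers. For $y\in I_l$, $l\in\mathbb Z$, split
\[
u=\sum_{k\le l-K}\Delta_ku+\sum_{l-K<k\le l+K}\Delta_ku+\sum_{k>l+K}\Delta_ku=u^{\rm lo}+u^{\rm mid}+u^{\rm hi},
\]
where always $k\ge0$.

\emph{Step 1: high frequencies.} For $y\in I_l$ and $k>l+K$, \eqref{eq:poinc} gives $|\Delta_ku(y)|_p\le N\int_y^{y+2^{-k-1}}e$. Hence $\|\one_{I_l}\Delta_ku/y\|_\beta\le N2^{l-k}\|\one_{I_l^*}e\|_\beta$, and
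\begin{equation}\label{eq:hi}
\|u^{\rm hi}/y\|_\beta\le N2^{-K}(\cE+\cF).
\end{equation}

\emph{Step 2: low frequencies.} On $I_{k+K}$, $k\ge0$, we have $u^{\rm lo}=S_ku$, and elsewhere $u^{\rm lo}=0$. Use \eqref{eq:Dv} and the case $M=0$ of \eqref{eq:Xint} with $\Pi=S_k$. For $y\in I_{k+K}$ this gives
\[
|S_ku(y)|_p\le N\fint_{I_k}|u|_p+\int_y^{2^{-k}}|S_ku_y|_p\le N\int_{I_k}\Bigl(\frac{|u|_p}{\eta}+e\Bigr)d\eta+N\int_y^{2^{-k}}(|H|_p+|f|_p)\,d\eta.
\]
Also, $\|\one_{I_{k+K}}S_ku/y\|_\beta\le N2^{-(k+K)\sigma}\sup_{I_{k+K}}|S_ku|_p$. Take the $\ell_p$ norm in $k$, and use \eqref{eq:holder}, Hardy's inequality, and Lemma \ref{lem:vmo}. We get
\begin{equation}\label{eq:lo}
\|u^{\rm lo}/y\|_\beta\le\bigl(N2^{-K\sigma}+o(1)\bigr)\cE+N_K\cF.
\end{equation}

\emph{Step 3: middle frequencies.} Fix $k\ge0$. Take $\Pi=\Delta_k$, $v=\Delta_ku$, $r=2^{-k}$, $h=2^{-M}r$, and $V_k=\Delta_kV$. Since
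\[
v(y)-V_k=\sum_{|i-k|\le1}\Delta_i\bigl(v(y)-v(2^{-i-M})\bigr),
\]
we have
\begin{equation}\label{eq:vV}
|v(y)-V_k|_p\le N\int_{h/2}^{2h}|v_y|_p\qquad\text{for }h/2\le y\le2h.
\end{equation}
Let $\zeta(y)=1-\chi(2y/h)$, $w=\chi(y/r)V_k$, and $\tilde v=\zeta(v-w)$. This function vanishes for $y<h/2$, so it belongs to $W_{\beta_0}$ and has zero trace. It solves \eqref{eq:main} with data
\[
\zeta H_i-\zeta a_{ij}D_jw+a_{id}\zeta'(v-V_k),\qquad\zeta\Delta_kf+g/y,
\]
where $g=-y\zeta(a_0w_t+\lambda cw)-y\zeta'\Delta_kG_d$. By Bernstein's inequality, the terms containing $w$ in the first datum and in $g$ have $L_{\beta_0}$ norm at most $Nr^{-s}|V_k|_p$. For the terms containing $\zeta'$ we use \eqref{eq:vV} and \eqref{eq:Dv}. Set $A_k=\|\one_{y>h/2}(|H|+|f|)\|_{\beta_0}$. Proposition \ref{prop:DP}, \eqref{eq:gy}, and Hardy's inequality give
\[
\|\tilde v/y\|_{\beta_0}\le N\bigl(r^{-s}|V_k|_p+A_k+\|\one_{(h/2,2h)}X\|_{\beta_0}\bigr).
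\]
Since $1-s-\alpha^+=s$, it follows from \eqref{eq:X} that
\[
\|\one_{(h/2,2h)}X\|_{\beta_0}\le Nh^{1-s}\sup_{(h/2,2h)}X\le N2^{-Ms}r^{-s}\int_{I_k}e+N_MA_k.
\]
The term $\Delta_ku$ occurs in $u^{\rm mid}$ only for $y\in J_k=(2^{-K-1}r,2^Kr]$. There $v=\tilde v+w$, and $y^{(\beta-\beta_0)/p}=y^{\sigma+s}\le N_Kr^{\sigma+s}$. Therefore
\begin{equation}\label{eq:midk}
\|\one_{J_k}\Delta_ku/y\|_\beta\le N_K2^{-k\sigma}\Bigl(|V_k|_p+2^{-Ms}\int_{I_k}e\Bigr)+N_{K,M}2^{-k(\sigma+s)}A_k.
\end{equation}
For any function $\phi$ and any integer $j$, summing a geometric series gives
\[
\Bigl(\sum_{k\ge0}2^{-k(\sigma+s)p}\|\one_{2^ky>2^j}\phi\|_{\beta_0}^p\Bigr)^{1/p}\le N2^{-j(\sigma+s)}\|\phi\|_\beta.
\]
We use this with $j=-M-1$ for the contributions of $F$ and $f$ to $A_k$. For the commutator in $H$, we use it with $j=L$ and $|[\Delta_k,a_{ij}]D_ju|_p\le N|Du|_p$ where $2^ky>2^L$, and we use Lemma \ref{lem:vmo} where $2^ky\le2^L$. Summing \eqref{eq:midk} in $\ell_p$, we obtain
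\begin{equation}\label{eq:mid}
\|u^{\rm mid}/y\|_\beta\le N_K\|V\|_{B^{-\sigma}}+\bigl(N_K2^{-Ms}+N_{K,M}2^{-L(\sigma+s)}+o(1)\bigr)\cE+N_{K,M,L}\cF.
\end{equation}
Insert \eqref{eq:hi}, \eqref{eq:lo}, and \eqref{eq:mid} into Lemma \ref{lem:int}. Choose $K$ large, and then $M_0$ large. Given $M\ge M_0$, choose $L$ large, and then $\gamma$ small. All terms with $\cE$ are absorbed. This proves \eqref{eq:approx}, with $N_0$ depending on $K$ but not on $M$.

\emph{Step 4: existence for $\sigma>0$.} Let $\mathcal P:B^s\to W_{\beta_0}$ be the solution operator of Proposition \ref{prop:pos} for $F=0$, $f=0$. By \eqref{eq:synth}, \eqref{eq:easytrace}, and \eqref{eq:auto} with $\beta_0$ in place of $\beta$,
\[
\|T_Mu-u(0)\|_{B^s}\le N2^{-Ms}\|u_y\|_{\beta_0}\qquad\text{for }u\in W_{\beta_0}.
\]
After increasing $M_0$, the operator $T_M\mathcal P$ therefore has an inverse on $B^s$ of norm at most $2$. Together with Proposition \ref{prop:DP}, this proves the present proposition with $\beta_0$ in place of $\beta$.

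If $F,f\in L_{\beta_0}\cap L_\beta$ and $V\in B^s$, the resulting solution belongs to $W_\beta$ by Lemma \ref{lem:int}, so it satisfies \eqref{eq:approx}. Such data are dense, and \eqref{eq:Tbdd} allows us to pass to the limit. Uniqueness follows from \eqref{eq:approx}.

\emph{Step 5: $\beta=p-1$.} Let $\beta_1=(1+s)p-1$. By Step 4, the solution operators $(F,f,V)\mapsto(u,Du)$ for $\beta_0$ and $\beta_1$ agree on their common domain. We have $[L_{\beta_0},L_{\beta_1}]_{1/2}=L_{p-1}$ and $[B^s,B^{-s}]_{1/2}=B^0$. Interpolating separately in $V$ and in $(F,f)$ gives existence and \eqref{eq:approx}. A solution in $W_{p-1}$ with zero data belongs to $W_{\beta_1}$ by Lemma \ref{lem:int}, and hence vanishes.
\end{proof}

\section{Proofs of main results: traces and solvability}\label{sec:proofs}

\subsection{A commutator estimate}
For $\rho\ge0$, put $\tilde\omega_k(b)=\sum_{j=-\infty}^k2^{j-k}\omega_j(b)$ and
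\[
\Gamma_\rho(b)=\sup_{k\ge0}\tilde\omega_k(b)+
\begin{cases}
\sup_{k\ge0}(k+1)^{1/2}\omega_k(b),&\text{if $\rho=0$ and $p<2$},\\
\|(2^{k\rho}\omega_k(b))_{k\ge0}\|_{\ell_{p'}},&\text{otherwise}.
\end{cases}
\]
Since $S_{j+1}b-S_jb=S_{j+1}(b-S_jb)$, telescoping and Bernstein's inequality give, for $y<2^{-k}$,
\begin{equation}\label{eq:Skb}
|S_{k+1}b-S_kb|\le N\omega_k(b),\qquad2^{-k}|D'S_kb|+4^{-k}|\partial_tS_kb|\le N\tilde\omega_k(b).
\end{equation}

\begin{lem}\label{lem:comm}
Let $m\in\{0,1\}$ and $\rho=\sigma-m\ge0$. For $b\in\cA_\rho$ and $g\in L_\beta$,
\[
\langle[\Delta_k,b]g\rangle_m\le N\Gamma_\rho(b)\bigl([g]_m+\|g\|_\beta\bigr).
\]
\end{lem}

\begin{proof}
Write $\omega_i=\omega_i(b)$ and $\Gamma=\Gamma_\rho(b)$. For $i\ge0$ let
\[
q_i=2^{-i\sigma}\int_0^{2^{-i}}(2^iy)^m\bigl(|S_{i+3}g|_p+\one_{I_i}|g|_p\bigr)dy.
\]
By \eqref{eq:holder}, $\|q\|_{\ell_p}\le N([g]_m+\|g\|_\beta)$. For $y\in I_l$ define
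\[
g_i=(S_{i+1}b-S_ib)S_{i+3}g\quad(i<l),\qquad g_l=(b-S_lb)g,\qquad g_i=0\quad(i>l).
\]
Then $\int_0^\infty y^m|g_i|_p\,dy\le N2^{i\rho}\omega_iq_i$. Let $0\le k\le l$. Expand $b=S_kb+\sum_{k\le i<l}(S_{i+1}b-S_ib)+(b-S_lb)$, and discard the products whose spectrum misses that of $\Delta_k$. This gives
\[
[\Delta_k,b]g=[\Delta_k,S_kb]S_{k+3}g-(b-S_kb)\Delta_kg+\sum_{i\ge k}\Delta_kg_i.
\]
By \eqref{eq:Skb} and the kernel formula for the commutator, the first two terms have $L_p$ norm at most $N\tilde\omega_k(b)|S_{k+3}g|_p$. Their contribution is at most $N\Gamma\|q\|_{\ell_p}$. It remains to prove $\|Y\|_{\ell_p}\le N\Gamma\|q\|_{\ell_p}$, where
\[
Y_k=2^{-k\rho}\sum_{i\ge k}\int_0^\infty y^m|\Delta_kg_i|_p\,dy.
\]
If $\rho>0$, H\"older's inequality gives $Y_k\le N2^{-k\rho}\Gamma\|q\|_{\ell_p}$, which suffices.

If $\rho=0$, Minkowski's inequality and \eqref{eq:LP} give
\begin{equation}\label{eq:tail}
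\|(Y_k)_{k\ge j}\|_{\ell_{\max(p,2)}}\le N\sum_{i\ge j}\omega_iq_i,\qquad j\ge0.
\end{equation}
For $p\ge2$, take $j=0$ and apply H\"older's inequality. For $p<2$, H\"older's inequality in $k$ and \eqref{eq:tail} give
\[
\sum_kY_k^p\le2\sum_{j\ge0}\frac1{j+1}\sum_{j\le k\le2j}Y_k^p\le N\Gamma^p\sum_{j\ge0}\Bigl((j+1)^{-1/2}\sum_{i\ge j}(i+1)^{-1/2}q_i\Bigr)^p.
\]
The last sum is at most $N\|q\|_{\ell_p}^p$ by the discrete Hardy inequality, which applies because $\frac12+\frac1p>1$.
\end{proof}

\subsection{Existence of the trace}
Let $\sigma\ge0$, and let Assumption \ref{asm:dini} hold. Put $b_d=1/a_{dd}$ and $b_j=a_{dj}/a_{dd}$ for $j<d$. Define
\[
\Gamma=\sum_j\Gamma_\sigma(b_j)\quad\text{if }\sigma<1,\qquad\Gamma=\sum_j\Gamma_\sigma(a_{dj})+\sum_{i<d}\sum_j\Gamma_{\sigma-1}(a_{ij})\quad\text{if }\sigma\ge1.
\]
Each $b_j$ equals $\Psi(a_{d1},\dots,a_{dd})$ for a globally Lipschitz function $\Psi$. Comparing it with $\Psi(S_ka_{d1},\dots,S_ka_{dd})$ and using \eqref{eq:Skb}, we get $\omega_k(b_j)\le N\sum_i\tilde\omega_k(a_{di})$. For $\rho<1$, condition \eqref{eq:class} passes from $\omega_k$ to $\tilde\omega_k$. Thus $b_j\in\cA_\sigma$ when $\sigma<1$.

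The scaling in Section \ref{sec:scaling} replaces $\omega_k$ by $\omega_{k+n}$. Hence \emph{$\Gamma$ is as small as we wish if $\lambda_0$ is large}. If $a_{ij}=a_{ij}(y)$, then $\Gamma=0$.

\begin{prop}\label{prop:key}
There is $\delta=\delta(\alpha,\sigma)>0$ such that the following holds if $\Gamma$ is small in terms of $d,\alpha,p,\beta,\kappa$. For every solution $u\in W_\beta$ with $\cF+\cN<\infty$ and every $M\ge0$,
\begin{equation}\label{eq:key}
\langle\Delta_ku_y\rangle_{0,M}\le N(2^{-\delta M}+\Gamma)\cE+N(\cF+\cN).
\end{equation}
\end{prop}

\begin{proof}
\emph{Case $0\le\sigma<1$.} Let $\delta=\frac12\min(1-\alpha^+,1-\sigma)$. Use \eqref{eq:Xint} with $\Pi=S_k$ and $h=0$. Since $|H|_p+|S_kf|_p\le Ne$,
\[
\int_0^{2^{-k-M}}X\le N2^{-\delta M}\int_0^{2^{-k}}(2^k\eta)^{1-\delta}e\,d\eta.
\]
As $1-\delta>\sigma$, it follows from \eqref{eq:auto} that
\[
\langle S_kg\rangle_{0,M}\le N2^{-\delta M}(\cE+\cF)\qquad\text{for }g\in\{G_d,D_1u,\dots,D_{d-1}u\}.
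\]
In particular, $[g]_0\le N(\cE+\cF)$ for these $g$. Now
\[
u_y-F_d/a_{dd}=b_dG_d-\sum_{j<d}b_jD_ju,\qquad|\Delta_k(b_jg)|_p\le N|\Delta_kg|_p+|[\Delta_k,b_j]g|_p.
\]
Lemma \ref{lem:comm} therefore gives
\begin{equation}\label{eq:key0}
\langle\Delta_k(u_y-F_d/a_{dd})\rangle_{0,M}\le N(2^{-\delta M}+\Gamma)(\cE+\cF).
\end{equation}
This estimate does not require $\cN<\infty$. The same lemma gives $\langle\Delta_k(b_dF_d)\rangle_0\le N([F_d]_0+\cF)$, and \eqref{eq:key} follows.

\emph{Case $\sigma\ge1$.} Let $\delta=1-\alpha^+$. For $h>0$ set $g^h=\one_{y>h}Du$, so that $[g^h]_1\le[g^h]_0<\infty$. Use \eqref{eq:Dv} and \eqref{eq:Xint} with $\Pi=\Delta_k$, bounding the minimum by $1$. The commutators act separately on each level $y$. Hence
\begin{align*}
\langle\Delta_kg^h\rangle_{0,M}&\le N2^{-\delta M}\cE+N(\cF+\cN)+N\langle[\Delta_k,a_{dj}]g^h_j\rangle_0+N\sum_{i<d}\langle[\Delta_k,a_{ij}]g^h_j\rangle_1\\
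&\le N(2^{-\delta M}+\Gamma)\cE+N(\cF+\cN)+N\Gamma[g^h]_0,
\end{align*}
by Lemma \ref{lem:comm}. Take $M=0$ and use \eqref{eq:SD}. For small $\Gamma$ the last term is absorbed, and $[g^h]_0\le N(\cE+\cF+\cN)$. Insert this into the estimate for general $M$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
By \eqref{eq:poinc} and H\"older's inequality,
\[
\sup_{y>0}|\Delta_ku(y)|_p\le\int_0^{2^{-k}}|\Delta_ku_y|_p+N2^{-k/p'}\Bigl(\int_{2^{-k-1}}^\infty e^p\,dy\Bigr)^{1/p}.
\]
We have $(\sigma+1/p')p=\beta>0$, and $\sum_{k:\,2^{-k-1}<y}2^{-k\beta}\le Ny^\beta$. Together with \eqref{eq:key} for $M=0$, this gives
\begin{equation}\label{eq:sup}
\sum_{k\ge0}2^{-k\sigma p}\sup_{y>0}|\Delta_ku(y)|_p^p\le N(\cE+\cF+\cN)^p.
\end{equation}
Each $\Delta_ku$ extends to a continuous $L_p$-valued function on $[0,\infty)$, since $|\Delta_ku_y|_p$ is integrable near $0$. By \eqref{eq:sup} and \eqref{eq:synth}, the series $\sum_k\Delta_ku(y)$ converges in $B^{-\sigma}$ uniformly for $y\ge0$. Both assertions follow.
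\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
By Proposition \ref{prop:pos}, we may assume that $\sigma\ge0$. Let $\mathcal K$ be the space of solutions in $W_\beta$ with $F=0$, $f=0$. By Theorem \ref{thm:trace}, \eqref{eq:synth}, and \eqref{eq:key}, every $u\in\mathcal K$ has a trace, and
\[
\|T_Mu-u(0)\|_{B^{-\sigma}}\le N\langle\Delta_ku_y\rangle_{0,M}\le N_1(2^{-\delta M}+\Gamma)\cE,
\]
where $N_1$ does not depend on $M$. Fix $M\ge M_0$ with $N_0N_12^{-\delta M}\le\frac14$. Then fix $\gamma$ as in Proposition \ref{prop:approx}, and take $\lambda_0$ so large that also $N_0N_1\Gamma\le\frac14$.

By \eqref{eq:Tbdd} and Proposition \ref{prop:approx}, $T_M:\mathcal K\to B^{-\sigma}$ is an isomorphism, and
\[
\|T_Mu-u(0)\|_{B^{-\sigma}}\le\tfrac12\|T_Mu\|_{B^{-\sigma}}\qquad\text{for }u\in\mathcal K.
\]
A Neumann series shows that $u\mapsto u(0)$ is also an isomorphism of $\mathcal K$ onto $B^{-\sigma}$, with $\cE\le2N_0\|u(0)\|_{B^{-\sigma}}$. In particular, solutions are unique.

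For general $F,f$, let $u_1$ be the solution with $T_Mu_1=0$. By \eqref{eq:approx} and Theorem \ref{thm:trace}, $\|u_1(0)\|_{B^{-\sigma}}\le N(\cF+\cN)$. Adding to $u_1$ the element of $\mathcal K$ with trace $U-u_1(0)$ gives a solution satisfying \eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Part (i) is Proposition \ref{prop:approx} with $M=M_0$ and $V=0$.

For (ii), note that the upper limit of the integral is immaterial, because $L_p\subset B^{-\sigma}$. Let $u\in W_\beta$ be any solution, and put $g=u_y-F_d/a_{dd}$. Since $\sigma>0$, \eqref{eq:holder} shows that $(2^{-k\sigma}\int_{2^{-k}}^1|g|_p)_k\in\ell_p$. Combined with \eqref{eq:key0}, this gives $(2^{-k\sigma}\int_0^1|\Delta_kg|_p)_k\in\ell_p$. Therefore
\[
u(1)-u(h)-\int_h^1F_d/a_{dd}\,dy=\int_h^1g\,dy
\]
converges in $B^{-\sigma}$ as $h\to0$. So $u$ has a distributional trace in $B^{-\sigma}$ exactly when the stated condition holds. This proves necessity. For sufficiency, take the solution from (i) and correct its trace by an element of $\mathcal K$.
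\end{proof}

\section{Proofs of main results: optimality}\label{sec:sharp}

Estimate \eqref{eq:est} forces the conormal derivatives of solutions of the adjoint equation to have smoothness $\sigma$. We first write down a function whose conormal derivative is rougher than this, and then choose $b$ so that it solves the adjoint equation.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may assume that $\varepsilon_0$ is small. It suffices to treat one value of $\lambda$. Indeed, the functions $b$ and $v$ below have bounded support, and outside the support of $v$ we use only $|b|\le\varepsilon_0$. One can therefore add distant $x_1$-translates of the functions $b$ for $\lambda=1,2,\dots$. In this proof, constants may depend on $\lambda$ and $\delta_0$, but not on the small parameter $\varepsilon\in(0,\frac12)$.

\emph{Step 1: Riesz products.} Put $\vartheta_k=\varepsilon\theta_{2k}$, $P_0=1$, and
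\[
P_k(x_1)=\prod_{j=1}^k\bigl(1+\vartheta_j\cos(4^jx_1)\bigr).
\]
The frequencies of $P_k-P_{k-1}$ have modulus in $[\frac234^k,\frac434^k]$. Let $\nu_k$ be the trigonometric polynomial of mean zero with $D_1^{1+m}\nu_k=P_k-P_{k-1}$. Taking logarithms, we see that
\[
P_k(x_1+\tau)\le P_k(x_1)\exp\Bigl(N\sum_{j\le k}\min(1,4^j|\tau|)\Bigr)\le N(1+4^k|\tau|)^NP_k(x_1).
\]
For each $j$, the function $4^{k(1+m-j)}D_1^j\nu_k$ is the convolution of $P_k-P_{k-1}$ with $4^k\psi(4^k\cdot)$, for a Schwartz function $\psi$ independent of $k$. Hence $|D_1^j\nu_k|\le N_j\vartheta_k4^{k(j-1-m)}P_k$.

Fix $\phi(z)\in C_0^\infty$ with $0\le\phi\le1$ and $\phi=1$ for $|z|\le10$. Set $g_k=\phi\nu_k$ and $Z_k=1+\phi P_k$. Since $P_k\le2^k$, the Leibniz rule gives, for every $z$-derivative $\partial^j$ of order at most $j$,
\begin{equation}\label{eq:gk}
|\partial^jg_k|\le N_j\vartheta_k4^{k(j-1-m)}Z_k,\qquad D_1^{1+m}g_k=\phi(P_k-P_{k-1})+O(\varepsilon2^{-k}).
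\end{equation}
Moreover,
\begin{equation}\label{eq:Zk}
Z_k\le2^{l-k}Z_l,\qquad\vartheta_k\le\delta_0^{-2(l-k)}\vartheta_l\qquad\text{for }k\le l.
\end{equation}

\emph{Step 2: the adjoint solution.} Let $A=\lambda-\partial_t-\Delta_{x'}$. If $v=y^{1-\alpha}w$, then
\[
y^\alpha Av-(y^\alpha v_y)_y=\cM w:=yAw-(2-\alpha)w_y-yw_{yy}.
\]
Fix an integer $J$ with $16^J>2\delta_0^{-2}$ and $2J+1\ge\beta/p$. For $g=g(z)$ define
\[
E_kg=\chi(4^ky)\sum_{j=0}^JC_jy^{2j}A^jg,\qquad C_0=1,\quad C_j=\frac{C_{j-1}}{2j(2j+1-\alpha)}.
\]
Then $\cM E_kg=C_Jy^{2J+1}A^{J+1}g$ for $y<4^{-k}$.

Choose $\mu_0(z)\in C_0^\infty$ which equals a multiple of $\exp(\sqrt\lambda x_1)$ near $\supp\phi$ and satisfies $D_1^m\mu_0\ge2$ there. Set
\[
w=E_0\mu_0+D_1\sum_{k\ge1}E_kg_k,\qquad v=y^{1-\alpha}w,\qquad\Phi=\sum_{k\ge1}\cM E_kg_k,\qquad\Phi_0=\cM E_0\mu_0.
\]
The sums are locally finite in $\{y>0\}$. We have $\cM w=\Phi_0+D_1\Phi$ and $|\Phi_0|\le Ny^{2J+1}$. The function $\Phi$ vanishes outside $\Sigma=\supp\phi\times(0,\frac12]$.

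For $y\le\frac12$, let $l\ge1$ be the largest integer with $4^ly\le2$. Only the terms with $k\le l$ are nonzero, and $\chi(4^ky)=1$ for $k<l$. By \eqref{eq:gk}, \eqref{eq:Zk}, and the choice of $J$,
\begin{equation}\label{eq:Phi}
|\Phi|\le N\sum_{k\le l}(4^ky)^{2J+1}4^{-km}\vartheta_kZ_k\le N\vartheta_ly^mZ_l.
\end{equation}
Near $\Sigma$ we have $A\mu_0=0$, so $E_0\mu_0=\mu_0$. Since $\sum_{k\le l}(4^ky)^2\vartheta_kZ_k\le N\varepsilon Z_l$, \eqref{eq:gk} gives
\[
D_1^mw=D_1^m\mu_0+\phi(P_l-1)+O(\varepsilon Z_l)\ge(1-N\varepsilon)Z_l\qquad\text{on }\Sigma.
\]
If $m=0$, then similarly $|yw_y|\le N\varepsilon Z_l$ on $\Sigma$. Put
\[
Y=y^\alpha v_y=(1-\alpha)w+yw_y\quad\text{if }m=0,\qquad Y=y^\alpha D_1v=yD_1w\quad\text{if }m=1.
\]
For small $\varepsilon$ we have $Y\ge N^{-1}y^mZ_l$ on $\Sigma$.

Define $b=\Phi/Y$ on $\Sigma$ and $b=0$ elsewhere. By \eqref{eq:Phi}, $|b|\le N\varepsilon\theta_{2l}$. If $y<2^{-k}$, then $2l\ge k$, so $|b|\le\varepsilon_0\theta_k$ when $\varepsilon$ is small. For the coefficients in the theorem,
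\begin{equation}\label{eq:adj}
y^\alpha(\lambda v-v_t)-D_j(y^\alpha a_{ij}D_iv)=\cM w-D_1(bY)=\Phi_0.
\end{equation}

We need two more properties of $v$. First, $P_k\le(1+\varepsilon)^k$, so for small $\varepsilon$,
\begin{equation}\label{eq:growth}
|w|+y|w_y|\le N(l+1)(1+\varepsilon)^l\le Ny^{-s/2}.
\end{equation}
Second, $(1-\alpha+y\partial_y)E_kg_k$ is bounded by $N2^{-k}$ and tends uniformly to $(1-\alpha)g_k$ as $y\to0$. Hence, in the sense of distributions with a fixed compact support,
\begin{equation}\label{eq:conormal}
y^\alpha v_y\to(1-\alpha)\mu,\qquad\mu=\mu_0+D_1\sum_{k\ge1}g_k.
\end{equation}

\emph{Step 3: duality.} Assumption \ref{asm:bmo} $(2\varepsilon_0,R)$ holds for all $R$. For a Schwartz function $U$, Proposition \ref{prop:pos} therefore gives a solution $u\in W_{\beta_0}$ with $F=0$, $f=0$, and $u(0)=U$. By Lemma \ref{lem:int}, $u\in W_{\beta_0}\cap W_{\beta+1}\subset W_\beta$.

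Let $\zeta=1-\chi(y/h)$. Test the equation for $u$ with $\zeta v$, test \eqref{eq:adj} with $\zeta u$, and subtract. Since $a_{id}=\delta_{id}$,
\[
\iint\zeta u\Phi_0\,dz\,dy=\iint\zeta'\bigl(u\,y^\alpha v_y-yw\,a_{dj}D_ju\bigr)dz\,dy.
\]
By \eqref{eq:easytrace} and H\"older's inequality, $|u(y)-U|_p=O(y^s)$ and $\int_h^{2h}|Du|_p=O(h^s)$. Using \eqref{eq:growth} and \eqref{eq:conormal}, we let $h\to0$ and find
\[
(1-\alpha)|\mu(U)|=\Bigl|\iint u\Phi_0\,dz\,dy\Bigr|\le N\|u\|_\beta.
\]

Suppose that the conclusion of Theorem \ref{thm:solv} holds. By uniqueness, $\|u\|_\beta\le N\|U\|_{B^{-\sigma}}$. Thus $\mu\in B^{\sigma/2,\sigma}_{p',p'}$, and $D_1^m(\mu-\mu_0)\in B^{\rho/2,\rho}_{p',p'}$. For $|z|<10$, the latter distribution equals $\sum_k(P_k-P_{k-1})$, which is $2\pi$-periodic and depends only on $x_1$. This series consequently belongs to $B^\rho_{p',p'}$ on the circle $\mathbb T$. Its terms have lacunary spectra, so
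\begin{equation}\label{eq:contra}
\sum_k\bigl(4^{k\rho}\|P_k-P_{k-1}\|_{L_{p'}(\mathbb T)}\bigr)^{p'}<\infty,
\end{equation}
where $\mathbb T$ carries normalized measure.

The Fourier coefficient of $P_k-P_{k-1}$ at $4^k$ is $\vartheta_k/2$. Hence \eqref{eq:contra} and the monotonicity of $\theta_k$ imply $\sum_k(2^{k\rho}\theta_k)^{p'}<\infty$. This contradicts the first alternative in the theorem. Under the second alternative, $p'>2$ and
\[
\|P_k-P_{k-1}\|_{L_{p'}(\mathbb T)}^2\ge\|P_k-P_{k-1}\|_{L_2(\mathbb T)}^2=\frac{\vartheta_k^2}{2}\prod_{j<k}\Bigl(1+\frac{\vartheta_j^2}{2}\Bigr).
\]
Since $j\vartheta_j^2\to\infty$, the right-hand side tends to infinity. This again contradicts \eqref{eq:contra}.
\end{proof}

\begin{remark}\label{rem:range}
Let $a_{ij}=\delta_{ij}$ and $a_0=c=1$. Even in this case, neither the lower bound on $\beta$ nor the condition $\cN<\infty$ can be dropped from Theorem \ref{thm:solv}.

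(a) For $\beta\le\alpha^+p-1$, the homogeneous equation has no solution in $W_\beta$ with nonzero trace. If $\beta\le-1$, this follows from \eqref{eq:easytrace} and $u\in L_\beta$. If $-1<\beta\le\alpha p-1$, let $v=S_ku$. Then $|v|_p$ is bounded near $y=0$, and $(y^\alpha v_y)_y=y^\alpha(\partial_t-\Delta_{x'}+\lambda)v$. So $y^\alpha v_y$ has a limit in $L_p$, which is zero because $\int_0^1y^{\beta-\alpha p}dy=\infty$. Thus $v$ solves the homogeneous conormal problem. That problem has only the zero solution in $W_\beta$ when $\alpha>-1$ and $-1<\beta<(1+\alpha)p-1$; see \cite{DP2} or \cite[Proposition 6.3]{BD}. Hence $u=0$.

(b) For $p-1\le\beta<2p-1$, some condition on $F_d$ is needed by \cite[Proposition 1.2]{BD}. For $\beta\ge2p-1$, the logarithmic example from that paper shows that a condition on $f$ is needed too. With $\phi$ as above, $\bar u=\phi(z)\chi(8y)\log\log(1/y)$ belongs to $W_\beta$, solves \eqref{eq:main} with $F=0$ and some $f\in L_\beta$, and has no trace. Any other solution in $W_\beta$ differs from $\bar u$ by a solution of the homogeneous equation, which has a trace by Theorem \ref{thm:trace}. So no solution with this right-hand side has a trace.
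\end{remark}

\end{document}
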